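# Sharp large deviations for information transmission with arbitrary emission capitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Delarue and Schott proved a large deviation principle for the final size and duration of an information transmission process on the complete graph, assuming that the emission capital has an exponential moment. We remove this assumption, by an inequality that determines every point probability within a factor $n$. We then replace the logarithmic asymptotics by exact asymptotics with explicit constants, including in a condensation regime for heavy tails. We also determine the probability of full transmission up to a constant factor for every supercritical law, and find a necessary and sufficient condition for it to converge to the survival probability.

## 1. Introduction

### The model

Let $K,K_1,K_2,\dots$ be i.i.d. with law $\mu$ on $\{0,1,\dots\}$. As in [CDS], assume $\mu(0)<1$ and $\mu(1)<1$. Put $m=\mathbb EK\in(0,\infty]$ and $R_k=K_1+\dots+K_k$.

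Let $C_n$ be an independent coupon collector: $C_n(0)=1$, and at each step $C_n$ increases by one with probability $1-C_n/n$ and otherwise stays put. Define
$$\tau_n=\min\{t\ge0:R_{C_n(t)}=t\},\qquad N_n=C_n(\tau_n),\qquad T_n=\min\{t:C_n(t)=n\}.$$
The $j$th informed server makes $K_j$ emissions, each to a uniform target among $n$ servers. Thus $\tau_n$ is the duration of the process and $N_n$ is the final number of informed servers. Let $\zeta$ be the survival probability of a Galton–Watson process with offspring law $\mu$.

### Previous results

Comets, Delarue and Schott [CDS] proved a law of large numbers and, for finite variance, a central limit theorem. Assuming an exponential moment, they proved a large deviation principle (LDP) for $(N_n,\tau_n)/n$ and computed $\lim n^{-1}\ln\mathbb P(N_n=n)$ (their Theorems 2.7 and 2.8). They found $\lim\mathbb P(N_n=n)$ for tails $\mathbb P(K\ge j)\ge cj^{-\alpha}$ with $\alpha<1$, and treated tails asymptotic to $c/j$ (their Proposition 2.4 and Theorem 2.5).

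Later work extended the typical behaviour to Erdős–Rényi graphs [CGPV] and to laws depending on $n$ [Pen], and studied coverage for geometric lifetimes [CM]. For related epidemic models there are Poisson and mixed Poisson approximations for the number of individuals never reached [BB, LU].

Exact asymptotics are known for special laws:

- For constant $K$, Korshunov's enumeration of accessible automata [Ko] gives the asymptotics of $\mathbb P(N_n=n)$. Amri and Chassaing [AC] gave a probabilistic proof, and Carayol and Nicaud [CN] proved a local limit theorem for $N_n$.
- For Poisson $K$, $N_n$ has the law of the size of the component of a given vertex in $G(n,1-e^{-m/n})$, and Stepanov's formula [St] applies.

For general $\mu$, I know of no large deviation result stronger than those of [CDS].

### Notation

Let $G(z)=\mathbb Ez^K$, with radius of convergence $z_*\in[1,\infty]$. Thus $K$ has an exponential moment exactly when $z_*>1$. Cramér's rate function is $I(\lambda)=\sup_{z>0}(\lambda\ln z-\ln G(z))$.

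When $G(z)<\infty$, let $\mu_z(j)=\mu(j)z^j/G(z)$. Its mean, variance and Galton–Watson survival probability are $m_z$, $\sigma_z^2$ and $\zeta_z$. Under $\mathbb P_z$ the $K_i$ have law $\mu_z$.

For $\lambda>1$, let $p(\lambda)\in(0,1)$ solve $1-p=e^{-\lambda p}$. Set $p=0$ on $[0,1]$ and $p(\infty)=1$. For $\lambda>1$ put
$$\kappa(\lambda)=1-\lambda(1-p(\lambda))>0,\qquad v(\lambda)=\frac{\kappa(\lambda)}{1-p(\lambda)},\qquad H(\lambda)=(\lambda-1)\ln p(\lambda)+\lambda(1-p(\lambda)).$$
Set $H=1$ on $[0,1]$. Then $H$ is continuous, $H'=\ln p<0$ on $(1,\infty)$, and $H(\infty)=0$. In particular $H>0$.

For $0<r\le1$ and $s\ge0$, let
$$J(r,s)=r\ln r+(1-r)\ln(1-r)-s\ln r+rH(s/r).$$
The rate function of [CDS] is $\mathcal F(r,s)=rI(s/r)+J(r,s)$ for $0<r\le\min(1,s)$, with $\mathcal F(0,0)=0$ and $\mathcal F=\infty$ elsewhere.

### New results

**Theorem 1 (no moment assumption).** *For every $\mu$, all $1\le k\le n$ and all integers $t\ge0$,*
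$$\frac1k\,\mathbb P(R_k=t)\,\mathbb P(C_n(t)=k)\le\mathbb P(N_n=k,\tau_n=t)\le\mathbb P(R_k=t)\,\mathbb P(C_n(t)=k).\tag{1}$$
*For every $\mu$, the sequence $(N_n,\tau_n)/n$ satisfies the full LDP with speed $n$ and rate function $\mathcal F$. The probability $\mathbb P(N_n=n)$ decays exponentially if and only if $K$ has an exponential moment.*

**Theorem 2 (exact joint asymptotics).** *Let $k\to\infty$, with $n\ge k$ arbitrary, and let $\lambda=t/k$ converge in $(1,\infty)$. Write $r=k/n$, $\rho=p(\lambda)$ and $\kappa=\kappa(\lambda)$. Then*
$$\mathbb P(N_n=k,\tau_n=t)\sim A\binom nk r^{t+1}e^{-k(I(\lambda)+H(\lambda))}$$
*in each of the following cases.*

*(a) The law $\mu$ is nondegenerate with span $h$, the integer $t$ lies in the lattice carrying $R_k$, and $\lambda=m_z$ with $z$ converging in $(0,z_*)$. Here*
$$A=\frac{h\,\zeta_z\sqrt\kappa}{\rho\,\sigma_z\sqrt{2\pi k}}.$$

*(b) For $z=z_*$ we have $G(z)<\infty$, the sequence $\mu_z(j)$ is regularly varying with index less than $-2$, and $\nu=m_z$ satisfies $1<\nu<\lim\lambda$. Here*
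$$A=\frac{\zeta_z\,(1-\nu(1-\rho))\,p(\nu)}{\rho^2\sqrt\kappa}\;k\,\mu_z(\lfloor t-k\nu\rfloor).$$

If $n-k\to\infty$, Stirling's formula turns (a) into the sharp form of the LDP:
$$\mathbb P(N_n=k,\tau_n=t)\sim\frac{h\,\zeta_z\sqrt\kappa}{2\pi n\,\rho\,\sigma_z\sqrt{1-r}}\;e^{-n\mathcal F(k/n,\,t/n)}.$$

**Theorem 3 (exact asymptotics of the final size).**

*(a) Let $k/n$ converge in $(0,1]$, and suppose $k/n=z\,p(m_z)$ with $z$ converging in $(0,z_*)$. With $v=v(m_z)$,*
$$\mathbb P(N_n=k)\sim\frac{z\,\zeta_z\,v}{\sqrt{2\pi k(\sigma_z^2+v)}}\;G(z)^k\,\frac{\binom nk}{\binom{nz}k}.$$
*In particular, if $z\,p(m_z)=1$ for some $z<z_*$, then*
$$\mathbb P(N_n=n)\sim\zeta_z\,v\sqrt{\frac{z(z-1)}{\sigma_z^2+v}}\left(\frac{G(z)(z-1)^{z-1}}{z^z}\right)^n.\tag{2}$$

*(b) Suppose only that $m>1$ and $\sigma^2=\operatorname{Var}K<\infty$. Put $p=p(m)$ and $w=p(\sigma^2+v(m))/v(m)^2$. For $k=np+O(\sqrt n)$,*
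$$\mathbb P(N_n=k)\sim\frac{\zeta}{\sqrt{2\pi nw}}\exp\Big(-\frac{(k-np)^2}{2nw}\Big).$$

Part (a) covers every limit in $(0,1]$ when $\mathbb P(K\ge2)>0$ and either $z_*=\infty$, or $z_*>1$ and $m_z\to\infty$ as $z\uparrow z_*$. For constant $K$, formula (2) is Korshunov's formula. For Poisson $K$ it reduces to Stepanov's $\big(1-\frac m{e^m-1}\big)(1-e^{-m})^n$.

**Theorem 4 (full transmission).** *Let $B_n=\{R_n\ge T_n\}$.*

*(a) For every $\mu$ with $m\in(1,\infty]$, the ratio $\mathbb P(N_n=n)/\mathbb P(B_n)$ is at most $1$ and has positive lower limit. If $K$ has no exponential moment, all its limit points lie in $[\zeta p(m),\zeta]$. In particular,*
$$\mathbb P(N_n=n)\sim\zeta\,\mathbb P(R_n\ge T_n)\qquad\text{whenever }m=\infty.$$

*(b) For $m\in(1,\infty]$,*
$$\mathbb P(N_n=n)\to\zeta\quad\Longleftrightarrow\quad\mathbb E\min(K,n)-\ln n\to+\infty.$$

*(c) If $\mathbb P(K>x)$ is regularly varying with index less than $-1$, then, whatever the value of $m$,*
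$$\mathbb P(N_n=n)\sim\mathbb E[N_n]\;\mathbb P(K>n\ln n).$$

For $m>1$ we have $\mathbb EN_n\sim\zeta p(m)n$ in (c). Part (b) contains [CDS, Proposition 2.4] and the case $c>1$ of [CDS, Theorem 2.5].

We do not give exact prefactors in boundary regimes such as $t/k\to1$. There (1) still determines the probability within a factor $k$.

### Tools

From [CDS] we use only Theorem 2.2: $N_n/n$ converges in law to $p(m)$ times a Bernoulli($\zeta$) variable.

Cramér's theorem on $\mathbb R$ needs no moment assumption, and $\inf I=0$ always [DZ, Theorem 2.2.3 and Lemma 2.2.5]. If $z_*>1$, then $I(M)\to\infty$ as $M\to\infty$. If $z_*=1$, then $I$ is nonincreasing, so $I(M)\to0$.

We also use the Harris, FKG, Doob, Hájek–Rényi and Bennett inequalities, and the fact that the running averages of an integrable exchangeable sequence form a reverse martingale.

## 2. Factorisation and proof of (1)

Let $t\ge k-1$. On $\{C_n(t)=k\}$, let $\Delta_j\ge1$ be the number of times $u\in\{0,\dots,t\}$ with $C_n(u)=j$. Put $D_j=\Delta_1+\dots+\Delta_j$, so that $D_k=t+1$. A given vector $(\Delta_1,\dots,\Delta_k)$ has probability
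$$\prod_{j<k}(1-j/n)\prod_{j\le k}(j/n)^{\Delta_j-1}.\tag{3}$$
Its conditional law $Q_{k,t}$ is therefore proportional to $\prod_jj^{\Delta_j}$ and does not depend on $n$.

The remaining capital $R_{C_n(u)}-u$ starts nonnegative and decreases by at most one at each step. Hence
$$\{N_n=k,\tau_n=t\}=\{C_n(t)=k,\ R_k=t,\ R_j\ge D_j\text{ for all }1\le j<k\}.$$

Let $d$ be a vector of $k$ nonnegative integers with sum $t\ge k-1$. Define $a(d)$ as the probability of the *ballot event*
$$\{R_j\ge D_j\text{ for all }1\le j<k\}$$
when $(K_1,\dots,K_k)$ is a uniform rearrangement of $d$ and $\Delta$ is independent with law $Q_{k,t}$. Set $a(d)=0$ if $t<k-1$. By exchangeability,
$$\mathbb P(N_n=k,\tau_n=t)=\mathbb E[a(K_1,\dots,K_k);R_k=t]\;\mathbb P(C_n(t)=k).\tag{4}$$

Write $R'_i$ and $D'_i$ for the sums of the last $i$ coordinates. Since $D_k=R_k+1$,
$$R_j\ge D_j\iff D'_{k-j}>R'_{k-j}.\tag{5}$$

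If $t<k-1$, all terms in (1) vanish. Otherwise (1) follows from (4) and the next lemma.

**Lemma 5.** *If $t\ge k-1$, then $a(d)\ge1/k$.*

*Proof.* First replace $Q_{k,t}$ by the uniform law on compositions of $t+1$ into $k$ positive parts. The integers $K_j-\Delta_j$ are then exchangeable and sum to $-1$. The cyclic shift starting just after the first minimum of their partial sums has all its proper partial sums nonnegative; this is the classical cycle lemma. So the ballot event has probability at least $1/k$.

The vectors $0<D_1<\dots<D_{k-1}\le t$ form a distributive lattice under coordinatewise minimum and maximum. The density of $Q_{k,t}$ with respect to the uniform law is proportional to
$$\prod_{j<k}\Big(\frac j{j+1}\Big)^{D_j},$$
which is decreasing in $D$. For each rearrangement of $d$, the ballot event is also decreasing in $D$. By the FKG inequality, its probability under $Q_{k,t}$ is at least its uniform probability. ∎

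## 3. Estimates for the collector

For $0<\rho<1$, let $Q^\rho$ make $\Delta_1,\dots,\Delta_k$ independent, with
$$Q^\rho(\Delta_j=i)=(1-\rho j/k)(\rho j/k)^{i-1},\qquad i\ge1.$$
Then $Q_{k,t}=Q^\rho(\,\cdot\mid D_k=t+1)$. Let $r=k/n$, $z>r$ and $\rho=r/z$. Summing (3) gives
$$\mathbb P(C_n(t)=k)=\frac{z^{t+1}}{1-\rho}\,\frac{\binom nk}{\binom{nz}k}\,Q^\rho(D_k=t+1).\tag{6}$$
Comparing this with the case $n=k$, for the same $\rho$, gives
$$\mathbb P(C_n(t)=k)=\binom nkr^{t+1}\,\mathbb P(T_k\le t).\tag{7}$$

**Lemma 6.** *Let $k\to\infty$, let $\lambda$ converge in $(1,\infty)$, and put $\rho=p(\lambda)$, $v=v(\lambda)$. Uniformly in $i$,*
$$Q^\rho(D_k=i)=\frac1{\sqrt{2\pi kv}}\Big(e^{-(i-k\lambda)^2/(2kv)}+o(1)\Big).$$
*The same holds if a bounded number of summands is omitted. A sum of any $k/3$ or more of the $\Delta_j$ has all point probabilities $O(k^{-1/2})$.*

*Proof.* Up to $O(1)$, the mean and variance of $D_k$ are
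$$k\int_0^1\frac{dx}{1-\rho x}=k\lambda,\qquad k\int_0^1\frac{\rho x\,dx}{(1-\rho x)^2}=kv.$$
The summands have bounded third moments, so Lyapunov's central limit theorem applies. With $b=\rho j/k$, the characteristic function of $\Delta_j$ has squared modulus
$$\big(1+2b(1-\cos\theta)/(1-b)^2\big)^{-1}.$$
A product of at least $k/3$ of these characteristic functions is therefore bounded in modulus by $e^{-ck\theta^2}$ on $[-\pi,\pi]$. All the claims follow by Fourier inversion and dominated convergence. ∎

Take $n=k$, $\lambda=t/k$ and $z=1/p(\lambda)$ in (6). Lemma 6 and Stirling's formula give Good's formula [Go]: if $\lambda$ converges in $(1,\infty)$, then
$$\mathbb P(T_k\le t)\sim\frac{e^{-kH(\lambda)}}{p(\lambda)\sqrt{\kappa(\lambda)}}.\tag{8}$$

For $t\ge k-1$, the left side increases in $t$ from $(k-1)!/k^{k-1}=e^{-k+o(k)}$ to $1$. Since $H$ decreases continuously from $1$ to $0$, it follows that $\ln\mathbb P(T_k\le t)=-kH(t/k)+o(k)$ uniformly in $t\ge k-1$. By (7),
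$$\ln\mathbb P(C_n(t)=k)=-nJ(k/n,t/n)+o(n)\tag{9}$$
uniformly in $1\le k\le n$ and $t\ge k-1$.

## 4. End of the proof of Theorem 1

The function $J$ is continuous, and by (9) it is nonnegative for $s\ge r$. It tends to infinity when $r\to0$ with $s$ bounded away from zero. Hence $\mathcal F$ is lower semicontinuous. Write $Z_n=(N_n,\tau_n)/n$.

**Upper bound.** Let $S$ be closed and $M\ge1$. By (1), (9) and Chernoff's bound,
$$\mathbb P(N_n=k,\tau_n=t)\le\exp\big(-kI(t/k)-nJ(k/n,t/n)+o(n)\big),$$
and the left side vanishes unless $t\ge k-1$. So along any sequence with $(k/n,t/n)\to(r,s)$, the upper exponential rate of this probability is at most $-\mathcal F(r,s)$. There are $O(n^2)$ pairs with $t\le Mn$, so compactness gives
$$\limsup n^{-1}\ln\mathbb P(Z_n\in S,\ \tau_n\le Mn)\le-\inf_S\mathcal F.$$

If $z_*>1$, then $\mathbb P(\tau_n>Mn)\le\mathbb P(R_n>Mn)\le e^{-nI(M)}$ for $M>m$, and $I(M)\to\infty$.

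If $z_*=1$, then $J(r,s)\ge\mathcal F(r,s)-I(M)$ for $s>M$ and $M$ large. Using (1), (9) and $\sum_t\mathbb P(R_k=t)=1$, we get
$$\mathbb P(Z_n\in S,\ \tau_n>Mn)\le n\exp\Big(-n\inf_S\mathcal F+nI(M)+o(n)\Big),$$
and now $I(M)\to0$. In both cases, letting $M\to\infty$ proves the upper bound.

**Lower bound.** Let $O$ be a neighbourhood of a point $(r,s)$ with $\mathcal F(r,s)<\infty$. For the origin, choose $j$ with $\mu(j)>0$ and note that $\mathbb P(N_n=1,\tau_n=j)=\mu(j)n^{-j}$.

Otherwise let $k=\lfloor rn\rfloor$ and $\lambda=s/r\ge1$. If $\lambda>1$, sum the lower bound in (1) over $|t/k-\lambda|<\eta$. Apply (9) and Cramér's lower bound, then let $\eta\to0$. This gives
$$\liminf n^{-1}\ln\mathbb P(Z_n\in O)\ge-\mathcal F(r,s).$$
If $\lambda=1$ and $\mathbb P(K\ge2)>0$, then $I$ is finite and continuous on $[1,2]$, and we approximate by points with $\lambda>1$. If $K\le1$ almost surely, take $t=k$ and use $\mathbb P(R_k=k)=e^{-kI(1)}$.

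**Full transmission.** Summing (1) over $t$ with $k=n$ gives
$$\mathbb P(B_n)/n\le\mathbb P(N_n=n)\le\mathbb P(B_n).\tag{10}$$
If $z_*>1$, then $\mathbb P(B_n)\le\mathbb P(R_n>Mn)+\mathbb P(T_n\le Mn)$, which is exponentially small for large fixed $M$.

If $z_*=1$, then Cramér's theorem and (8) give, for every $M>1$,
$$\mathbb P(B_n)\ge\mathbb P(R_n>Mn)\,\mathbb P(T_n\le Mn)=e^{-nH(M)+o(n)}.$$
Letting $M\to\infty$, we obtain
$$\mathbb P(B_n)=e^{-o(n)}\qquad\text{if }z_*=1.\tag{11}$$
Together with (10), this completes the proof. ∎

## 5. The limit of the ballot probability

The next proposition extends Korshunov's formula to general sequences of capitals, one of which may be of order $k$. Reading Korshunov's constant from a random walk at the end of the collection is an idea of [AC].

**Proposition 7.** *Let $d=d^{(k)}$ have sum $t$, with $t/k\to\lambda\in(1,\infty)$. Suppose that the empirical law of $d$ converges to a probability law $\pi$ with mean $\nu>1$, and that $(t-\max_jd_j)/k\to\nu$. Let $\zeta(\pi)$ be the survival probability for $\pi$, and let $\rho=p(\lambda)$. Then*
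$$a(d)\longrightarrow\zeta(\pi)\,\big(1-\nu(1-\rho)\big)\,\frac{p(\nu)}\rho.$$

If $\nu=\lambda$, the condition on $\max_j d_j$ is automatic by Fatou's lemma, and the limit is $\zeta(\pi)\kappa(\lambda)$. By passing to subsequences, the proposition also holds for random $d$, with convergence in probability in both hypothesis and conclusion.

*Proof.* Call an event depending on $k$ and $L$ *likely* if its probability tends to $1$ when first $k\to\infty$ and then $L\to\infty$. Let
$$\varphi(x)=-\rho^{-1}\ln(1-\rho x).$$
This function is strictly convex, with $\varphi(0)=0$, $\varphi(1)=\lambda$ and $\varphi'(1)=1/(1-\rho)$.

**Step 1: the collector.** Put $\rho_k=p(t/k)$. Consider a subset of the coordinates $\Delta_j$. The density of their law under $Q_{k,t}$ with respect to their law under $Q^{\rho_k}$ is a point probability for the sum of the other coordinates, divided by $Q^{\rho_k}(D_k=t+1)$.

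By Lemma 6, this density tends to $1$ pointwise for a bounded number of coordinates. So, for fixed $L$ and under $Q_{k,t}$,
$$(\Delta_1,\dots,\Delta_L)\Rightarrow(1,\dots,1),\qquad(\Delta_k,\dots,\Delta_{k-L+1})\Rightarrow(\Gamma_1,\dots,\Gamma_L),\tag{12}$$
where the $\Gamma_i$ are i.i.d. geometric on $\{1,2,\dots\}$ with mean $1/(1-\rho)$.

We claim that for every $\eta>0$ it is likely that
$$|D_j-k\varphi(j/k)|\le\eta j,\qquad\big|D'_j-k\big(\lambda-\varphi(1-j/k)\big)\big|\le\eta j\qquad(L\le j\le k).\tag{13}$$
The centring terms differ from the $Q^{\rho_k}$-means by $j\cdot o(1)$, uniformly in $j$. Under $Q^{\rho_k}$, the Hájek–Rényi inequality bounds the probability of a violation with $j\le\lceil k/2\rceil$ by $O(\eta^{-2}L^{-1})$. This bound transfers to $Q_{k,t}$, because by Lemma 6 the density is bounded for the first $\lceil k/2\rceil$ coordinates and for the last $\lceil k/2\rceil$.

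For larger $j$, use $D_j+D'_{k-j}=t+1$ and the case just proved with $\eta/2$, together with (12) when $k-j<L$. This proves the claim.

**Step 2: the capitals.** Mark one largest entry of $d$, and let $U$ be its position in the rearrangement. Replace this entry by $0$, and denote the resulting forward and backward sums by $\tilde R_j$ and $\tilde R'_j$.

Each modified coordinate converges in law to $\pi$, with convergence of means. These coordinates are therefore uniformly integrable. By Doob's inequality,
$$\mathbb P\Big(\max_{L\le j\le k}|\tilde R_j/j-\nu|>\eta\Big)\le\eta^{-1}\mathbb E|\tilde R_L/L-\nu|.$$
As $k\to\infty$, the right side converges to the same expression for $L$ independent $\pi$-variables, which tends to $0$ as $L\to\infty$. So it is likely that
$$|\tilde R_j-\nu j|\le\eta j,\qquad|\tilde R'_j-\nu j|\le\eta j\qquad(L\le j\le k).\tag{14}$$

Also, $U/k$ and the first and last $L$ capitals converge jointly to independent variables. The limit of $U/k$ is uniform on $[0,1]$, and the other limits have law $\pi$.

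**Step 3: the middle constraints.** The function $\varphi(x)/x$ is strictly increasing, and it equals $\nu$ at $x_*=p(\nu)/\rho\in(0,1]$. Fix $0<\varepsilon<x_*$ and put $x_1=x_*-\varepsilon$. By strict convexity,
$$\frac{\varphi(x_1)}{x_1}<\nu\le\lambda<\frac{\lambda-\varphi(x_1)}{1-x_1}.$$
Take $\eta$ small in terms of $\varepsilon$, and assume (13) and (14).

Suppose $U\le x_1k$. For $L\le j\le x_1k$,
$$R_j\ge(\nu-\eta)j>\big(\varphi(x_1)/x_1+\eta\big)j\ge D_j.$$
For $x_1k<j\le k-L$, the last $i=k-j$ positions do not include $U$. Hence
$$R'_i\le(\nu+\eta)i<\Big(\frac{\lambda-\varphi(x_1)}{1-x_1}-\eta\Big)i\le D'_i.$$
By (5), all constraints with $L\le j\le k-L$ hold.

Suppose instead $U>(x_*+\varepsilon)k$. At $j=\lfloor(x_*+\varepsilon)k\rfloor<k$ we then have $R_j=\tilde R_j\le(\nu+\eta)j<D_j$ for large $k$, so the ballot event fails.

The remaining values of $U$ have probability at most $2\varepsilon+o(1)$. Now use (5), (12) and the joint convergence in Step 2. Letting $k\to\infty$, then $L\to\infty$, then $\varepsilon\to0$, we get
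$$a(d)\to x_*\;\mathbb P(Y_1+\dots+Y_j\ge j\ \ \forall j\ge1)\;\mathbb P(W_i>0\ \ \forall i\ge1).$$
Here the $Y_j$ are i.i.d. with law $\pi$, independent of the $\Gamma_j$, and $W_i=\sum_{j\le i}(\Gamma_j-Y_j)$. The first probability is $\zeta(\pi)$.

**Step 4: the last factor.** The walk $W$ has drift $\theta=(1-\rho)^{-1}-\nu>0$. By time reversal, $u_i=\mathbb P(W_1>0,\dots,W_i>0)$ is the probability that $i$ is a strict ascending ladder epoch.

By the lack of memory of the $\Gamma_j$, the ladder heights are geometric with mean $(1-\rho)^{-1}$. Since $\max_{j\le i}W_j/i\to\theta$ almost surely, the ladder epochs almost surely have density $\theta(1-\rho)$. Taking expectations gives
$$(u_1+\dots+u_i)/i\to1-\nu(1-\rho).$$
The monotone sequence $u_i$ has the same limit. ∎

## 6. Proofs of Theorems 2 and 3

For every $z$ with $G(z)<\infty$,
$$\mathbb E[a(K_1,\dots,K_k);R_k=t]=G(z)^kz^{-t}\,\mathbb E_z[a(K_1,\dots,K_k);R_k=t].\tag{15}$$
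In both cases of Theorem 2, $G(z)^kz^{-t}=e^{-kI(\lambda)}$. By (4), (7) and (8), it suffices to prove
$$A\sim\frac{\mathbb P_z(R_k=t)\;\mathbb E_z[a\mid R_k=t]}{\rho\sqrt\kappa}.\tag{16}$$

**Proof of Theorem 2(a).** The lattice local limit theorem is uniform for $z$ in compact subsets of $(0,z_*)$ (see [Pet]). It gives
$$\mathbb P_z(R_k=t)\sim\frac h{\sigma_z\sqrt{2\pi k}}.$$
A fixed deviation of any one empirical frequency has exponentially small $\mathbb P_z$-probability. So the empirical law converges to $\lim\mu_z$ in probability even given $R_k=t$. Proposition 7 with $\nu=\lambda$ gives $\mathbb E_z[a\mid R_k=t]\sim\zeta_z\kappa$, which proves (16). ∎

For heavy tails we need a standard truncation estimate.

**Lemma 8.** *Suppose $\mathbb EK^\beta<\infty$ for some $\beta\in(1,2]$. Given $\varepsilon,q>0$, for all sufficiently small $\delta>0$ and uniformly in $b\ge k$,*
$$\mathbb P\Big(\sum_{j\le k}K_j\mathbf 1_{\{K_j\le\delta b\}}\ge km+\varepsilon b\Big)=O(k^{-q}).$$

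*Proof.* The sum has mean at most $km$ and variance at most $V=k(\delta b)^{2-\beta}\mathbb EK^\beta$. Bennett's inequality bounds the probability by
$$\big(eV/(\varepsilon\delta b^2)\big)^{\varepsilon/\delta}=O\big(k^{-(\beta-1)\varepsilon/\delta}\big).\qquad∎$$

**Proof of Theorem 2(b).** We use the usual argument of a single large summand; see [Ja] for background. Work under $\mathbb P_z$ and take $\delta>0$ small. Split $\{R_k=t\}$ according to the number of capitals exceeding $\delta k$.

- If there are none, Lemma 8 bounds the contribution by $o(k\mu_z(k))$.
- If there are at least two, the contribution is at most $k^2\,\mathbb P_z(K>\delta k)\sup_{j>\delta k}\mu_z(j)=o(k\mu_z(k))$.
- If there is exactly one, the contribution is $k\mu_z(\lfloor t-k\nu\rfloor)\,\mathbb E_z\xi_k$, where
$$\xi_k=\frac{\mu_z(t-R_{k-1})}{\mu_z(\lfloor t-k\nu\rfloor)}\,\mathbf 1\Big\{\max_{j<k}K_j\le\delta k<t-R_{k-1}\Big\}.$$

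By regular variation and the law of large numbers, $\xi_k$ is uniformly bounded and tends to $1$ in probability. Hence
$$\mathbb P_z(R_k=t)\sim k\mu_z(\lfloor t-k\nu\rfloor).$$
It also follows that, given $R_k=t$, the capitals other than the largest are within $o(1)$ of an i.i.d. $\mu_z$-sample in total variation. Proposition 7 now gives
$$\mathbb E_z[a\mid R_k=t]\sim\zeta_z(1-\nu(1-\rho))\,p(\nu)/\rho,$$
which proves (16). ∎

**Proof of Theorem 3.** Combine (4), (6) and (15), and sum over $t$. With $\rho=k/(nz)$ and $g(i)=Q^\rho(D_k=i)$, we obtain the exact formula
$$\mathbb P(N_n=k)=\frac{zG(z)^k}{1-\rho}\,\frac{\binom nk}{\binom{nz}k}\;\mathbb E_z\big[a(K_1,\dots,K_k)\,g(R_k+1)\big].\tag{17}$$

In (a), use the given $z$. In (b), use $z=1$. Define $\lambda$ by $p(\lambda)=\rho$, and put $y=k(\lambda-m_z)$ and $v=v(m_z)$. In (a), $y=0$. In (b),
$$y=-n\ln(1-k/n)-km=v\,(k-np)+O(1).$$

By the law of large numbers and Proposition 7, $a-\zeta_z\kappa(m_z)\to0$ in $\mathbb P_z$-probability. Lemma 6 and the central limit theorem for $R_k$ then give
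$$\mathbb E_z[a\,g(R_k+1)]\sim\frac{\zeta_z\kappa(m_z)}{\sqrt{2\pi k(\sigma_z^2+v)}}\exp\Big(-\frac{y^2}{2k(\sigma_z^2+v)}\Big).$$
Since $\kappa(m_z)/(1-\rho)\sim v$, both parts follow from (17). Finally, (2) follows from
$$\binom{nz}n^{-1}\sim\sqrt{\frac{2\pi n(z-1)}z}\Big(\frac{(z-1)^{z-1}}{z^z}\Big)^n.\qquad∎$$

## 7. Proof of Theorem 4

We first control the end of the collection when $t/n\to\infty$. For $0<x<1$ and $c>1$, put
$$f_n(t)=Q_{n,t}\big(D'_i>cti/n\text{ for all }1\le i\le(1-x)n\big).$$

**Lemma 9.** *If $y_0:=c(1-x)<1$ and $t/n\to\infty$, then $f_n(t)\to1$.*

*Proof.* Realise $Q_{n,t}$ by a word chosen uniformly among the words of length $t$ over $\{1,\dots,n\}$ that contain each of $2,\dots,n$. The collector holds letter $1$ initially.

Put $y=ci/n\le y_0$. If $D'_i\le yt$, then some set of $i$ letters from $\{2,\dots,n\}$ appears only in the last $\lfloor yt\rfloor$ positions. Fix a set $S$ of $i$ such letters, and let $X\ge i$ count the positions carrying a letter of $S$. Given $X$, these positions form a uniform subset. So the probability that they all lie in the last $\lfloor yt\rfloor$ positions is at most $\mathbb Ey^X$.

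We bound the lower tail of $X$ by switching. In a word with $X=j$, choose a position whose letter is outside $S$ and which is not the first occurrence of that letter. Replace its letter by a letter of $S$. This can be done in at least $i(t-j-n)$ ways and produces an admissible word with $X=j+1$. Each such word arises at most $(j+1)n$ times.

Fix an integer $L\ge2$. For $j<(L+1)i$ it follows that
$$\mathbb P(X=j)\le\delta\,\mathbb P(X=j+1),\qquad\delta=\frac{(L+1)n}{t-(L+2)n}\to0.$$
Iterating $i$ times and summing over $j\le Li$ gives $\mathbb P(X\le Li)\le\delta^i$. Hence $\mathbb Ey^X\le y^i(\delta^i+y_0^{(L-1)i})$.

There are at most $(en/i)^i$ choices of $S$, so
$$1-f_n(t)\le\sum_{i\ge1}\Big[(ec\delta)^i+\big(ec\,y_0^{L-1}\big)^i\Big].$$
Let $t/n\to\infty$ and then $L\to\infty$. ∎

### Part (a)

The ratio is at most $1$ by (10). For the lower bound, fix $0<x<p(m)$ and $c>1$.

For the unconditioned collector and $j<n$, let $D_j$ be the hitting time of $j+1$, and put $E_j=\{R_j\ge D_j\}$. Each $E_j$ is increasing in the capitals and decreasing in the collector's independent waiting times. Also $\{N_n>j\}=E_1\cap\dots\cap E_j$. By Harris's inequality,
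$$\mathbb P(N_n=n)\ge\mathbb P(N_n>xn)\;\mathbb P\Big(\bigcap_{xn<j<n}E_j\Big).$$
The first factor tends to $\zeta$.

Condition on $R_n=t$ and $C_n(t)=n$. The capitals remain exchangeable and independent of the collector. By Doob's inequality, with probability at least $1-1/c$ we have $R'_i\le cti/n$ for all $i$. Using (5) and summing over $t$, we obtain
$$\frac{\mathbb P(N_n=n)}{\mathbb P(B_n)}\ge(\zeta+o(1))\,(1-1/c)\;\mathbb E[f_n(R_n)\mid B_n].\tag{18}$$

**The case $z_*=1$.** For fixed $M$, the probability $\mathbb P(B_n,\ R_n\le Mn)\le\mathbb P(T_n\le Mn)$ is exponentially small. By (11), $R_n/n\to\infty$ in probability given $B_n$. By Lemma 9, the last factor in (18) tends to $1$ whenever $c<1/(1-x)$. Letting $c\uparrow1/(1-x)$ and then $x\uparrow p(m)$ gives the lower bound $\zeta p(m)$.

By (11) again, the empirical law of $K_1,\dots,K_n$ converges to $\mu$ in probability given $B_n$. The capitals are exchangeable given $B_n$, so the first $L$ of them converge in law to an i.i.d. $\mu$-sample. For $n>L$,
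$$\{N_n=n\}\subset B_n\cap\{R_j\ge j\text{ for all }j\le L\}.$$
Letting $n\to\infty$ and then $L\to\infty$ gives the upper bound $\zeta$.

**The case $z_*>1$.** Fix $1<\lambda_0<m$. Harris's inequality gives $\mathbb P(R_n\ge\lambda_0n\mid B_n)\to1$. Also
$$\mathbb P(B_n)\ge\mathbb P(R_n\ge n)\,\mathbb P(T_n=n-1)=e^{-n+o(n)}.$$
So, for $M>m$ with $I(M)>1$, we have $\mathbb P(R_n\le Mn\mid B_n)\to1$.

Let $\varphi_\lambda$ be the function $\varphi$ of Section 5. By strict convexity and compactness, we can choose $c>1$ such that
$$c\lambda<\frac{\lambda-\varphi_\lambda(x)}{1-x}<\frac1{1-p(\lambda)}\qquad\text{for all }\lambda\in[\lambda_0,M].$$
Suppose $t/n\to\lambda$ in this interval, and choose $c'$ strictly between $c\lambda$ and $\mathbb E\Gamma_1=1/(1-p(\lambda))$. By (12) and (13),
$$\liminf f_n(t)\ge\mathbb P(\Gamma_1+\dots+\Gamma_i>c'i\ \ \forall i\ge1).$$
This is positive, because a random walk with positive drift stays positive with positive probability. By passing to subsequences, $f_n$ is bounded away from zero on $[\lambda_0n,Mn]$ for large $n$. Now (18) completes the proof. ∎

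### Part (b)

If $m<\infty$, both conditions fail, since $p(m)<1$ and $\zeta>0$. So let $m=\infty$.

By (a), $\mathbb P(N_n=n)\to\zeta$ if and only if $\mathbb P(B_n)\to1$. The variable $T_n/n-\ln n$ is independent of $R_n$ and converges to a Gumbel law [ER]. So $\mathbb P(B_n)\to1$ is equivalent to
$$R_n/n-\ln n\to+\infty\quad\text{in probability}.\tag{19}$$
Put $\ell(x)=\mathbb E\min(K,x)$ and $\psi(x)=\ell(x)-\ln x$.

**Sufficiency.** Suppose $\psi(n)\to\infty$. Then $\psi$ is bounded below on $(0,\infty)$ and tends to infinity at infinity. Let $Y$ be a standard exponential variable. By Fatou's lemma,
$$n\,\mathbb E(1-e^{-K/n})-\ln n=\mathbb E\ell(nY)-\ln n=\mathbb E\psi(nY)+\mathbb E\ln Y\to\infty.$$
Hence $n\,\mathbb Ee^{-R_n/n}\le n\exp\big(-n\mathbb E(1-e^{-K/n})\big)\to0$, which implies (19).

**Necessity.** Suppose $\liminf\psi(n)<C<\infty$. We claim that infinitely many $n$ satisfy both
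$$\psi(n)\le C\quad\text{and}\quad\mathbb P(K\ge n)\le2/n.\tag{20}$$
Otherwise there is $n_0\ge3$ such that every $n>n_0$ with $\psi(n)\le C$ satisfies
$$\psi(n)-\psi(n-1)=\mathbb P(K\ge n)-\ln\frac n{n-1}\ge\frac1{2n}.$$
Iterating downwards gives $\psi(n_0)\le C-\sum_{n_0<j\le n}1/(2j)$ for arbitrarily large $n$, which is impossible.

Take $n\ge3$ satisfying (20). The sum $\sum_{j\le n}\min(K_j,n)/n$ has summands in $[0,1]$ and mean $\ell(n)$. It is at most $\ell(n)+8$ with probability at least $1/4$. Indeed, use Chebyshev's inequality if its variance is at most $16$, and the Berry–Esseen inequality otherwise.

This event and $\{\max_{j\le n}K_j<n\}$ are both decreasing. By Harris's inequality,
$$\mathbb P(R_n/n-\ln n\le C+8)\ge\tfrac14(1-2/n)^n.$$
So (19) fails. ∎

### Part (c)

Put $b=n\ln n$ and $P_n=\mathbb E[N_n]\,\mathbb P(K>b)$, and let $-\alpha<-1$ be the tail index. Then $P_n\ge n^{-\alpha-1}$ for large $n$. For $u>0$, let
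$$X_u=\#\{j\le N_n:K_j>ub\}.$$
The event $\{N_n\ge j\}$ is independent of $(K_j,K_{j+1},\dots)$. Therefore
$$\mathbb EX_u=\mathbb E[N_n]\,\mathbb P(K>ub),\qquad\mathbb E\binom{X_u}2\le n\,\mathbb E[N_n]\,\mathbb P(K>ub)^2=o(P_n).$$
It follows that $\mathbb P(X_u\ge1)\sim u^{-\alpha}P_n$ and $\mathbb P(X_u\ge2)=o(P_n)$. Fix $0<\varepsilon<1/3$.

**Lower bound.** If $X_{1+\varepsilon}\ge1$ and $T_n\le(1+\varepsilon)b$, then $\tau_n=R_{N_n}\ge T_n$, so $N_n=n$. Both events are increasing in the capitals and decreasing in the waiting times, and the second has probability tending to $1$. By Harris's inequality,
$$\mathbb P(N_n=n)\ge\big((1+\varepsilon)^{-\alpha}+o(1)\big)P_n.$$

**Upper bound.** On $\{N_n=n\}$ we have $R_n\ge T_n$. So, for any $\delta>0$, at least one of the following holds:
$$X_{1-3\varepsilon}\ge1,\qquad X_\delta\ge2,\qquad\sum_{j\le n}K_j\mathbf 1_{\{K_j\le\delta b\}}\ge2\varepsilon b,\qquad T_n\le(1-\varepsilon)b.$$
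The second event has probability $o(P_n)$. By Lemma 8, so does the third when $\delta$ is small. For the fourth, Markov's inequality applied to $(1+q/n)^{-T_n}$ gives, for every fixed integer $q\ge1$,
$$\mathbb P(T_n\le(1-\varepsilon)b)\le(1+q/n)^{(1-\varepsilon)b}\prod_{i=1}^{n-1}\frac i{i+q}\le q!\,n^{-\varepsilon q}.$$
This is $o(P_n)$ for large $q$. Hence
$$\mathbb P(N_n=n)\le\big((1-3\varepsilon)^{-\alpha}+o(1)\big)P_n.$$
Letting $\varepsilon\to0$ completes the proof. ∎
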